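\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{{\bar\lambda}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of monotonicity in half-spaces]
{A short proof of monotonicity in half-spaces for quasilinear problems with a first-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farina, Montoro, Riey and Sciunzi on the monotonicity of positive solutions to $p$-Laplace type equations in a half-space, for $1<p<2$. The key observation is that the gradient of a solution, set to zero outside one component of its non-critical set, is still a gradient. Hopf's lemma then excludes local symmetry regions. One more paragraph extends the theorem to every locally Lipschitz nonlinearity with $f(0)\ge0$.
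\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $N\ge2$ and $\R^N_+=\{(x',y):x'\in\R^{N-1},\ y>0\}$. This paper concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\operatorname{div}\big(a(u)|\nabla u|^{p-2}\nabla u\big)+b(u)|\nabla u|^q=f(u)&\text{in }\R^N_+,\\
u>0&\text{in }\R^N_+,\\
u=0&\text{on }\partial\R^N_+,
\end{cases}
\end{equation}
under the standing hypotheses
\begin{itemize}
\item[$(H_1)$] $1<p<2$ and $q\ge1$;
\item[$(H_2)$] $a,b,f\in \operatorname{Lip}_{loc}(\R)$;
\item[$(H_3)$] $\inf_\R a>0$.
\end{itemize}
Solutions belong to $C^1(\R^N_+)\cap C(\overline{\R^N_+})$, and equations are understood in the weak sense. We write
\[
\Sigma_\lambda=\{0<y<\lambda\},\qquad u_\lambda(x',y)=u(x',2\lambda-y),\qquad Z_u=\{\nabla u=0\}.
\]

The question is whether $u$ must be monotone in $y$. For the Laplacian it was treated in \cite{BCN,Dan}, among other works, by the method of moving planes \cite{GNN,S}. For $-\Delta_pu=f(u)$ with $f$ positive and $\frac{2N+2}{N+2}<p<2$, see \cite{DS3} in the plane and \cite{FMS} in all dimensions. Farina, Montoro, Riey and Sciunzi \cite{FMRS} reached the full range $1<p<2$ and included the first-order term. Our purpose is to give a short proof of their theorem, in the following form.

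\begin{theorem}\label{main}
Assume $(H_1)$--$(H_3)$ and $f\ge0$ on $[0,\infty)$. If $u$ solves \eqref{P} and $\nabla u$ is bounded in each strip $\Sigma_\lambda$, then
\[
\frac{\partial u}{\partial y}\ge0\quad\text{in }\R^N_+.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{FMRS}, where in addition $1<q\le p$, $f>0$ on $(0,\infty)$, $u\in C^{1,\alpha}_{loc}(\overline{\R^N_+})$ and $\nabla u\in L^\infty(\R^N_+)$.

The sign of $f$ plays so small a part in the proof that it can be dropped.

\begin{theorem}\label{sign}
Theorem \ref{main} remains true if the assumption $f\ge0$ is replaced by $f(0)\ge0$.
\end{theorem}

A special case is \cite[Theorem 1.3]{FMRS}. For $a\equiv1$ and $b\equiv0$, Esposito, Farina, Montoro and Sciunzi \cite{EFMS} proved Theorem \ref{sign} when $p>\frac{2N+2}{N+2}$ and $f$ is $C^1$ with a discrete set of zeros. They also obtained strict monotonicity where $f(u)\ne0$, which we do not address. Le \cite{Le} recently lowered their threshold to $p>\frac32$ by extending the strong comparison principle of \cite{DS2} across the critical set. No principle of that kind is used here. For sign-changing nonlinearities in the half-plane, see also \cite{NLV}.

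A change of unknown reduces the equation in \eqref{P} to
\begin{equation}\label{E}
-\Delta_pu+b(u)|\nabla u|^q=f(u).
\end{equation}
The planes are both started and moved on by the next result. It is a version of \cite[Theorem 1.6]{FMRS} in which one integral measures both the length of a section and the size of the gradients on it. In bounded domains, the idea of combining these two kinds of smallness is due to Damascelli \cite{Dam}.

\begin{theorem}\label{wcp}
For every $M>0$ there is $\kappa=\kappa(N,p,q,b,f,M)>0$ with the following property. Let $0<\lambda\le M$ and let $u,v\in C^1(\Sigma_\lambda)\cap C(\overline{\Sigma_\lambda})$ solve \eqref{E} in $\Sigma_\lambda$, with $|u|,|v|,|\nabla u|,|\nabla v|\le M$. If $u\le v$ on $\partial\Sigma_\lambda$ and
\begin{equation}\label{small}
\int_0^\lambda\chi_{\{u>v\}}\,(|\nabla u|+|\nabla v|)^{2-p}\,dy\le\kappa
\qquad\text{for every }x'\in\R^{N-1},
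\end{equation}
then $u\le v$ in $\Sigma_\lambda$.
\end{theorem}

The overall strategy is that of \cite{FMRS}. Its main difficulty is to exclude \emph{local symmetry regions}, that is, components $U$ of $\Sigma_\lambda\setminus Z_u$ on which $u\equiv u_\lambda$. In \cite{FMRS} this takes two rescaling arguments, the quasilinear Harnack inequality, boundary regularity, the classification of positive $p$-harmonic functions in a half-space \cite{KSZ}, and an integral argument based on weighted Hessian estimates.

We replace all of these by the remark that $\chi_U\nabla u$ is curl free (Lemma \ref{curl}). It follows that $u$ is constant on the lower boundary of $U$. Since $\nabla u=0$ there, Hopf's lemma gives a contradiction. This use of Hopf's lemma goes back to Damascelli and Pacella \cite{DP}. The constancy is the delicate point, because a $C^1$ function need not be constant on a connected set of critical points \cite{W}. In \cite{DP} it is obtained, in bounded domains, by tilting the planes. To our knowledge, deriving it from Lemma \ref{curl} is new.

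Apart from basic Sobolev calculus, the proof uses only the classical facts (A), (B) and (C) stated in Sections \ref{s3} and \ref{s4}. The material is arranged as follows.
\begin{itemize}
\item[i)] Section \ref{s2} derives Theorem \ref{wcp} from a single test function, without iteration.
\item[ii)] Section \ref{s3} shows that, for a monotone solution, every component of the non-critical set reaches $\{y=0\}$.
\item[iii)] Section \ref{s4} verifies \eqref{small} for planes just beyond the critical position.
\item[iv)] Section \ref{s5} completes the proof of Theorem \ref{main}.
\item[v)] Section \ref{s6} contains the additional step needed for Theorem \ref{sign}.
\end{itemize}

\section{Weak comparison in a strip: Proof of Theorem \ref{wcp}}\label{s2}

We use the elementary inequality (see \cite[Lemma 2.1]{Dam})
\begin{equation}\label{mon}
\big(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta\big)\cdot(\xi-\zeta)\ge c_0\,(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,
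\end{equation}
valid for $\xi,\zeta\in\R^N$ not both zero, with $c_0=c_0(N,p)>0$. As in \cite{FMRS,FMS}, we test with a power of $(u-v)^+$ and then integrate along vertical segments. Matching that power with the power of the cut-off makes the iteration used there unnecessary.

\begin{proof}[Proof of Theorem \ref{wcp}]
Constants depend only on $N,p,q,b,f,M$. The function $w=(u-v)^+$ is Lipschitz and vanishes on $\partial\Sigma_\lambda$. Put
\[
\sigma=\chi_{\{u>v\}}(|\nabla u|+|\nabla v|)^{2-p},\qquad
E=\sigma^{-1}w^{N-2}|\nabla w|^2,
\]
with $E=0$ where $\sigma=0$. Both functions are bounded, and $w^{N-2}|\nabla w|^2=\sigma E$ a.e.

Let $\eta=\eta(x')\ge0$ be smooth, equal to $1$ for $|x'|\le R$ and to $0$ for $|x'|\ge2R$, with $|\nabla\eta|\le2/R$. Test the difference of the two equations with $w^{N-1}\eta^N$. The gradients are bounded, and $(s,\xi)\mapsto f(s)-b(s)|\xi|^q$ is locally Lipschitz. Hence \eqref{mon} gives, with integrals over $\Sigma_\lambda$,
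\[
\int E\eta^N\le C\int(w\eta)^{N-1}|\nabla\eta|+C\int\big(w^N+w^{N-1}|\nabla w|\big)\eta^N .
\]
Here $w^{N-1}|\nabla w|\le CE^{1/2}w^{N/2}$ and $\int|\nabla\eta|^N\le C/R$. So Young's inequality yields
\begin{equation}\label{cacc}
\int E\eta^N\le C_1\Big(\int w^N\eta^N+\frac1R\Big).
\end{equation}
On almost every vertical segment, the Cauchy--Schwarz inequality and \eqref{small} give
\[
\sup_y w^N\le\Big(\frac N2\int_0^\lambda w^{\frac N2-1}|\partial_yw|\,dy\Big)^2
\le\frac{N^2}4\Big(\int_0^\lambda\sqrt{\sigma E}\,dy\Big)^2
\le\frac{N^2\kappa}4\int_0^\lambda E\,dy .
\]
Therefore $\int w^N\eta^N\le\frac14N^2M\kappa\int E\eta^N$. Choose $\kappa=2/(N^2MC_1)$. Then \eqref{cacc} implies $\int w^N\eta^N\le1/R$, and letting $R\to\infty$ we find $w\equiv0$.
\end{proof}

\section{The local symmetry regions}\label{s3}

We need the strong maximum principle and Hopf's lemma in the following form; see \cite[Chapter 5]{PS}, and \cite{V} for the case without gradient term.

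\begin{itemize}
\item[(A)] \emph{Let $B$ be an open ball and let $0\le\phi\in C^1(\overline B)$ satisfy $\Delta_p\phi\le K(\phi^{p-1}+|\nabla\phi|^{p-1})$ in $B$ for some constant $K$. Then either $\phi\equiv0$, or $\phi>0$ in $B$ and $\nabla\phi\ne0$ at every zero of $\phi$ on $\partial B$.}
\end{itemize}

Suppose that $v\in C^1(\overline B)$ solves \eqref{E} and that $c\in\R$. Since $p-1<1\le q$, we have
\[
|\Delta_pv+f(c)|\le K\big(|v-c|^{p-1}+|\nabla v|^{p-1}\big)
\]
for some $K$. Thus (A) applies to $v-c$ if $v\ge c$ and $f(c)\ge0$, and to $c-v$ if $v\le c$ and $f(c)\le0$.

Regularity of the following kind is well known (see for instance \cite{DS1,T}). We include the usual argument by difference quotients.

\begin{lemma}\label{W22}
If $v\in C^1(\Omega)$ solves \eqref{E} in an open set $\Omega$, then $v\in W^{2,2}_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
We have $-\operatorname{div}X=g$, where $X=|\nabla v|^{p-2}\nabla v$ and $g$ are continuous. Let $\delta$ be a difference quotient with small step in a coordinate direction, and let $\delta^*$ be its adjoint. Fix $\eta\in C_c^\infty(\Omega)$ and set $w=\delta v$, which is bounded on the support of $\eta$ uniformly in the step. Testing with $\delta^*(\eta^2w)$ gives
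\[
\int\eta^2\,\delta X\cdot\nabla w=\int g\,\delta^*(\eta^2w)-\int X\cdot\delta^*\big(w\nabla(\eta^2)\big).
\]
On the left we use \eqref{mon}, the local boundedness of $\nabla v$, and $p<2$. On the right we use $\|\delta^*\psi\|_{L^1}\le\|D\psi\|_{L^1}$. The result is
\[
\int\eta^2|\nabla w|^2\le C+C\int|\eta|\,|\nabla w|,
\]
with $C$ independent of the step. Hence $\eta\nabla w$ stays bounded in $L^2$.
\end{proof}

The next lemma is the key observation. The truncation in its proof is the standard device for restricting a continuous Sobolev function to a nodal domain.

\begin{lemma}\label{curl}
Let $v\in C^1(\Omega)\cap W^{2,1}_{loc}(\Omega)$ and let $U$ be a connected component of $\Omega\setminus Z_v$. Then $F=\chi_U\nabla v$ is continuous in $\Omega$, and $\partial_jF_i=\partial_iF_j$ in the sense of distributions.
\end{lemma}

\begin{proof}
Since $\nabla v=0$ on $\Omega\cap\partial U$, the field $F$ is continuous. Let $T_\eps(t)=\operatorname{sign}(t)(|t|-\eps)^+$. The function $T_\eps(F_i)$ equals $T_\eps(\partial_iv)$ in $U$ and vanishes in a neighbourhood of $\Omega\setminus U$. So it belongs to $W^{1,1}_{loc}(\Omega)$, and
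\[
\partial_j\big(T_\eps(F_i)\big)=\chi_{U\cap\{|\partial_iv|>\eps\}}\,\partial_{ij}v .
\]
Recall that $\partial_{ij}v=0$ a.e.\ on $\{\partial_iv=0\}$. Letting $\eps\to0$ we obtain $\partial_jF_i=\chi_U\partial_{ij}v$, which is symmetric in $i$ and $j$.
\end{proof}

The following result takes the place of \cite[Theorem 3.1]{FMRS}. No symmetry of $v$ is assumed.

\begin{theorem}\label{touch}
Assume $f\ge0$ on $[0,\infty)$. Let $0\le v\in C^1(\Sigma_\lambda)$ solve \eqref{E} in $\Sigma_\lambda$, with $\partial_yv\ge0$. Then the closure of every connected component $U$ of $\Sigma_\lambda\setminus Z_v$ meets $\{y=0\}$.
\end{theorem}

\begin{proof}
Suppose that $\overline U$ does not meet $\{y=0\}$. Then the half-space $H=\{y<\lambda\}$ is the union of the open sets $\Sigma_\lambda$ and $H\setminus\overline U$. By Lemmas \ref{W22} and \ref{curl}, the field $\chi_U\nabla v$, extended by zero, is continuous and curl free in $H$. Hence it is the gradient of some $z\in C^1(H)$, and we may take $z=0$ on $\{y\le0\}$. Thus
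\begin{equation}\label{z}
z(x',y)=\int_0^y(\chi_U\,\partial_yv)(x',t)\,dt\ge0\qquad\text{in }\Sigma_\lambda .
\end{equation}
In particular, $\nabla z=0$ wherever $z=0$. Since $U$ is connected, there is a constant $c$ such that
\begin{equation}\label{c}
v=c+z\quad\text{and}\quad\nabla v=\nabla z\qquad\text{on }\overline U\cap H .
\end{equation}

The open set $G=\{z>0\}\subset\Sigma_\lambda$ contains $U$, because $\nabla z\ne0$ in $U$. By \eqref{z}, every point of $G$ lies vertically above a point of $U$, at which $v=c+z>c$. By monotonicity,
\begin{equation}\label{inside}
v>c\quad\text{in }G .
\end{equation}
At a point of $\Gamma=H\cap\partial G$, the function $z$ vanishes but is not locally constant. So $\Gamma\subset\overline U\cap H\subset\Sigma_\lambda$, and \eqref{c} gives
\begin{equation}\label{bdry}
v=c\quad\text{and}\quad\nabla v=0\qquad\text{on }\Gamma .
\end{equation}

Take a ball $B_0$ with $\overline{B_0}\subset G$ and slide it downwards until it first touches $\partial G$. We obtain a ball $B\subset G$ with $\overline B\subset G\cup\Gamma\subset\Sigma_\lambda$, and a point $x_0\in\partial B\cap\Gamma$. Since $c=v(x_0)\ge0$, we have $f(c)\ge0$. By \eqref{inside} and (A), applied to $v-c$ in $B$, it follows that $\nabla v(x_0)\ne0$. This contradicts \eqref{bdry}.
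\end{proof}

\section{The compactness argument}\label{s4}

Two more classical facts are needed.

\begin{itemize}
\item[(B)] \emph{If $v\in C^1(B_{2r})$ and $|v|,|\Delta_pv|\le K$ in $B_{2r}$, then $\|v\|_{C^{1,\alpha}(B_r)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $N,p,r,K$.}
\item[(C)] \emph{Let $v\le\tilde v$ be $C^1$ solutions of \eqref{E} near $x_0$. If $v(x_0)=\tilde v(x_0)$ and $\nabla v(x_0)\ne0$, then $v\equiv\tilde v$ near $x_0$.}
\end{itemize}

Fact (B) is the interior estimate of \cite{Di,T}. Fact (C) belongs to the linear theory. The two gradients agree and are nonzero at $x_0$, so near $x_0$ the function $\tilde v-v\ge0$ solves a uniformly elliptic linear equation in divergence form with bounded coefficients, and Harnack's inequality \cite[Theorem 8.20]{GT} applies.

\begin{proposition}\label{comp}
Let $u$ be as in Theorem \ref{main}, with $a\equiv1$. Let $0\le\bl<\infty$ and suppose that $u\le u_\mu$ in $\Sigma_\mu$ whenever $0<\mu\le\bl$. Then
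\[
I(x',\lambda):=\int_0^\lambda\chi_{\{u>u_\lambda\}}\,(|\nabla u|+|\nabla u_\lambda|)^{2-p}\,dy
\]
tends to $0$ as $\lambda\downarrow\bl$, uniformly in $x'\in\R^{N-1}$.
\end{proposition}

\begin{proof}
The integrand is uniformly bounded for $\lambda\le\bl+1$. So we may assume $\bl>0$ and disregard the range $\bl\le y<\lambda$. Given $\lambda_n\downarrow\bl$ and $x_n'\in\R^{N-1}$, it suffices to show that $I(x_n',\lambda_n)\to0$ along a subsequence.

The translates $u(x'+x_n',y)$ vanish on $\{y=0\}$ and are uniformly Lipschitz in each strip. By (B), a subsequence converges locally uniformly in $\overline{\R^N_+}$, and in $C^1_{loc}(\R^N_+)$, to a solution $v\ge0$ of \eqref{E} that vanishes on $\{y=0\}$. The inequalities $v\le v_\mu$ in $\Sigma_\mu$ hold for $0<\mu\le\bl$, and they imply $\partial_yv\ge0$ in $\Sigma_\bl$. We claim that at each point of $\Sigma_\bl$
\begin{equation}\label{alt}
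\text{either}\quad v<v_\bl\quad\text{or}\quad\nabla v=\nabla v_\bl=0 .
\end{equation}

Where $v=v_\bl$, the two gradients agree. So if the claim fails, there is $x_0\in\Sigma_\bl\setminus Z_v$ with $v(x_0)=v_\bl(x_0)$. Then $v\not\equiv0$, and since $f(0)\ge0$, (A) gives $v>0$ in $\R^N_+$. Let $U$ be the component of $\Sigma_\bl\setminus Z_v$ that contains $x_0$. By (C) and connectedness, $v\equiv v_\bl$ in $U$. By Theorem \ref{touch}, $\overline U$ contains a point $(x',0)$. Hence $v(x',2\bl)=v(x',0)=0$, which is impossible. This proves \eqref{alt}.

Now fix $y\in(0,\bl)$ and apply \eqref{alt} at $(0,y)$. In the first case, the integrand of $I(x_n',\lambda_n)$ vanishes at $y$ for large $n$. In the second case it tends to $0$, because $p<2$. Dominated convergence finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We first reduce to $a\equiv1$, as in \cite{FMRS}. By $(H_3)$, the function $A(s)=\int_0^sa(t)^{1/(p-1)}dt$ is an increasing $C^1$ diffeomorphism of $\R$ with $A(0)=0$. The function $A(u)$ solves \eqref{P} with $a,b,f$ replaced by
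\[
1,\qquad \big(b\,a^{-q/(p-1)}\big)\circ A^{-1},\qquad f\circ A^{-1}.
\]
These satisfy the same hypotheses. Since $u$ and $\nabla u$ are bounded in each strip, so is $\nabla (A(u))$. Finally, $u$ is non-decreasing in $y$ if and only if $A(u)$ is. So we may assume $a\equiv1$.

Set
\[
\bl=\sup\{\lambda\ge0:\ u\le u_\mu\text{ in }\Sigma_\mu\text{ whenever }0<\mu\le\lambda\}\in[0,\infty].
\]
Suppose $\bl<\infty$. By continuity the supremum is attained. Choose $M\ge\bl+1$ bounding $u$ and $|\nabla u|$ in $\Sigma_{2\bl+2}$, and let $\kappa$ be given by Theorem \ref{wcp}. By Proposition \ref{comp}, there is $\eps\in(0,1)$ such that $I(\cdot,\lambda)\le\kappa$ for all $\lambda\in(\bl,\bl+\eps]$. For these $\lambda$, both $u$ and $u_\lambda$ solve \eqref{E} in $\Sigma_\lambda$, and $u\le u_\lambda$ on $\partial\Sigma_\lambda$. Theorem \ref{wcp} gives $u\le u_\lambda$ in $\Sigma_\lambda$, contrary to the definition of $\bl$.

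Thus $\bl=\infty$. For $0<y_1<y_2$, the choice $\mu=(y_1+y_2)/2$ gives $u(x',y_1)\le u(x',y_2)$.\qed

\section{Proof of Theorem \ref{sign}}\label{s6}

Apart from $f(0)\ge0$, the sign of $f$ was used only in the last paragraph of the proof of Theorem \ref{touch}, to ensure that $f(c)\ge0$. It therefore suffices to reach a contradiction there when $f(c)<0$. We keep the notation of that proof.

Move $B_0$ vertically into $\{y<-1\}$ and slide it back upwards until it first touches $\overline G$. This gives a ball $B^*$, which is a downward translate of $B_0$ disjoint from $\overline G$, and a point $x^*\in\partial B^*\cap\Gamma$. Since $x^*\in\Sigma_\lambda$, there is a ball $B\subset B^*$ with $x^*\in\partial B$ and $\overline B\subset\Sigma_\lambda$. Each point of $B$ lies vertically below a point of $B_0\subset G$, and hence below a point of $\Gamma$. By \eqref{bdry} and monotonicity, $v\le c$ in $B$, while $v(x^*)=c$ and $\nabla v(x^*)=0$. Applying (A) to $c-v$, we get $v\equiv c$ in $B$. Then \eqref{E} gives $f(c)=0$, a contradiction.\qed

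\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 25 (1997), 69--94.

\bibitem{Dam} L. Damascelli, Comparison theorems for some quasilinear degenerate elliptic operators and applications to symmetry and monotonicity results, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 493--516.

\bibitem{DP} L. Damascelli and F. Pacella, Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 26 (1998), 689--707.

\bibitem{DS1} L. Damascelli and B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, \emph{J. Differential Equations} 206 (2004), 483--515.

\bibitem{DS2} L. Damascelli and B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 139--159.

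\bibitem{DS3} L. Damascelli and B. Sciunzi, Monotonicity of the solutions of some quasilinear elliptic equations in the half-plane, and applications, \emph{Differential Integral Equations} 23 (2010), 419--434.

\bibitem{Dan} E. N. Dancer, Some notes on the method of moving planes, \emph{Bull. Austral. Math. Soc.} 46 (1992), 425--434.

\bibitem{Di} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.

\bibitem{EFMS} F. Esposito, A. Farina, L. Montoro and B. Sciunzi, Monotonicity of positive solutions to quasilinear elliptic equations in half-spaces with a changing-sign nonlinearity, \emph{Calc. Var. Partial Differential Equations} 61 (2022), art. 154.

\bibitem{FMRS} A. Farina, L. Montoro, G. Riey and B. Sciunzi, Monotonicity of solutions to quasilinear problems with a first-order term in half-spaces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1--22; arXiv:1306.0381.

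\bibitem{FMS} A. Farina, L. Montoro and B. Sciunzi, Monotonicity and one-dimensional symmetry for solutions of $-\Delta_pu=f(u)$ in half-spaces, \emph{Calc. Var. Partial Differential Equations} 43 (2012), 123--145.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{KSZ} T. Kilpel\"ainen, H. Shahgholian and X. Zhong, Growth estimates through scaling for quasilinear partial differential equations, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 595--599.

\bibitem{Le} P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, preprint, arXiv:2609.07877 (2026).

\bibitem{NLV} H. T. Nguyen, P. Le and T. C. Vo, Monotonicity for quasilinear elliptic problems with a sign-changing nonlinearity in half-planes, \emph{C. R. Math.} 363 (2025), 69--87.

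\bibitem{PS} P. Pucci and J. Serrin, \emph{The Maximum Principle}, Birkh\"auser, Basel, 2007.

\bibitem{S} J. Serrin, A symmetry problem in potential theory, \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\bibitem{T} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.

\bibitem{W} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.

\end{thebibliography}

\end{document}
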